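\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\up}[1]{\,{}^{#1}}

\begin{document}

\title[Partial cohomology and coordinates on extensions]{Partial cohomology of groups and coordinates on extensions of semilattices of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Dokuchaev and Khrypchenko that $H^2(G,A)$ classifies the extensions of an arbitrary partial $G$-module $A$ by $G$, and deduce their description of splittings by $H^1(G,A)$. The proof uses neither the cohomology of inverse semigroups nor twisted modules over them.
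\end{abstract}

\maketitle

\section*{Introduction}

Twisted partial group actions were introduced by R.~Exel \cite{E0} for $C^*$-algebras and carried over to abstract rings in \cite{DES}. The twisting of such an action obeys a $2$-cocycle identity, each instance of which holds only on a suitable ideal. M.~Dokuchaev and M.~Khrypchenko built a cohomology theory around this identity, first for unital partial actions \cite{DK} and then for arbitrary partial actions $\theta$ of a group $G$ on a semilattice of abelian groups $A$ \cite{DK3}.

Their main result \cite[Theorem 4.9]{DK3} says that $H^2(G,A)$ classifies the admissible extensions $A\to U\to G$ which induce $\theta$. Its companion \cite[Theorem 5.21]{DK3} says that $H^1(G,A)$ classifies the splittings of a split extension. Both are proved by replacing $G$ with an $E$-unitary inverse semigroup $S$. This requires H.~Lausch's extension theory \cite{Lausch}, the correspondence from \cite{DK2} between twisted partial actions and twisted $S$-modules normalized as in \cite{Sieben}, and a comparison of $H^n(G,A)$ with an order-preserving version of Lausch's cohomology. The later treatment of non-abelian kernels in \cite{DKM} also reaches extensions through twisted $S$-modules.

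Here we prove the two theorems directly and in full generality. The point is that being admissible and inducing $\theta$ together amount to one condition: the fiber of $U$ over each $x\in G$ is a copy of the range of $\theta_x$, on which $A$ acts by multiplication on the left and through $\theta_x$ on the right. Once the fibers are identified in this way, the product of $U$ is given by a $2$-cochain, associativity is the cocycle identity, and a change of identification contributes a coboundary. Only textbook facts on inverse semigroups are assumed. In particular, the comparison with Lausch's cohomology is neither used nor reproved.

The last step follows the classical factor set argument for groups \cite[Chapter IV]{Brown}. The idea of recognizing a partial crossed product from the module structure of its components goes back to \cite{E0,DES}, and for unital partial actions on rings, crossed products with prescribed bimodule components are related to partial cohomology in \cite{DPPR,DR}. The fact that an order-preserving transversal respects multiplication by idempotents appears in \cite{DFP,Steinberg}. Refinements, their congruence classes and the description of admissible extensions as crossed products are due to \cite{DK2}, and Lemma~\ref{lem-eta} is essentially the degree zero case of \cite[Lemma 3.11]{DK3}. We prove what we need of these facts.

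Section~\ref{sec-prelim} contains the definitions. In Section~\ref{sec-coord} we establish the description of the fibers (Proposition~\ref{prop-coord}), and in Section~\ref{sec-H2} we derive the classification of extensions (Theorem~\ref{thrm-H2}). Split extensions are treated in Section~\ref{sec-H1}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Inverse semigroups}

We use the following basic facts \cite[Chapter 1]{Lawson}. A semigroup is inverse if and only if its idempotents commute and each element $u$ satisfies $uvu=u$ for some $v$. Homomorphic images of inverse semigroups are inverse. Write $r(u)=uu^{-1}$ and $d(u)=u^{-1}u$. These are the least idempotents which fix $u$ on the left and on the right, respectively, and $r(uv)=u\,r(v)u^{-1}$. The natural order $u\le v$ means that $u=ev$ for some idempotent $e$, or equivalently that $u=r(u)v$. The set of idempotents of $S$ is denoted by $E(S)$, and $S$ is \emph{$E$-unitary} if every element above an idempotent is idempotent.

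Throughout, $G$ is a group, $A$ is a semilattice of abelian groups, that is, a commutative inverse semigroup, and $E=E(A)$. Thus $A$ is the disjoint union of the groups $A_e=\{a\in A\mid r(a)=e\}$, $e\in E$. An ideal of $A$ contains $a$ exactly when it contains $r(a)$. Hence the product of two ideals is their intersection, and an ideal of an ideal is an ideal of $A$.

\subsection{Multipliers}

A \emph{multiplier} $m$ of an ideal $\cD$ of $A$ consists of two maps $a\mapsto ma$ and $a\mapsto am$ of $\cD$ into itself with $m(ab)=(ma)b$, $(ab)m=a(bm)$ and $a(mb)=(am)b$. For $e=r(a)$ these rules give $ma=e(ma)=(em)a=am$. So a multiplier is simply a map $a\mapsto am$ of $\cD$ into itself such that
\begin{equation}\label{eq-mult}
(ba)m=b(am),\qquad a\in\cD,\ b\in A.
\end{equation}
It is invertible if and only if it is bijective. The formula $am=a(em)$ shows that $m$ restricts to every smaller ideal, and that any two multipliers commute on their common domain, since $(am)n=a(em)(en)$. Expressions such as $amn$ are read from left to right.

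\begin{lem}\label{lem-inv}
A multiplier $m$ of $\cD$ is invertible if and only if $r(am)=r(a)$ for all $a\in\cD$.
\end{lem}
\begin{proof}
If $m$ is bijective, then by \eqref{eq-mult} the same idempotents fix $a$ and $am$. Conversely, if $m$ preserves $r$, then it acts on each group $A_e\subseteq\cD$ as the translation by $em\in A_e$.
\end{proof}

\subsection{Partial modules and their cohomology}

From now on $(A,\theta)$ is a \emph{partial $G$-module}. This means that isomorphisms $\theta_x:\cD_{x^{-1}}\to\cD_x$, $x\in G$, between non-empty ideals of $A$ are given, with $\theta_1=\id_A$,
\[
\theta_x(\cD_{x^{-1}}\cap\cD_y)=\cD_x\cap\cD_{xy},
\]
and $\theta_x\circ\theta_y=\theta_{xy}$ wherever the composite is defined. In particular, $\theta_{x^{-1}}=\theta_x^{-1}$. Put $\cD_{(x_1,\dots,x_n)}=\cD_{x_1}\cap\cD_{x_1x_2}\cap\dots\cap\cD_{x_1\cdots x_n}$.

Conjugating a multiplier $m$ of $\cD$ by $\theta_x$, we obtain a multiplier ${}^xm$ of the ideal $\theta_x(\cD_{x^{-1}}\cap\cD)$, which is invertible if $m$ is:
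\[
a\up{x}m=\theta_x(\theta_{x^{-1}}(a)m).
\]
Wherever the left-hand sides are defined, one has
\begin{equation}\label{eq-action}
{}^1m=m,\qquad {}^x(mn)={}^xm\up{x}n,\qquad {}^x({}^ym)={}^{xy}m.
\end{equation}
We regard $b\in A$ as the multiplier $a\mapsto ab$ of $A$, so that ${}^xb$ is a multiplier of $\cD_x$. For $a\in\cD_x$, the element $a\up{x}b$ equals $a\theta_x(b)$ if $b\in\cD_{x^{-1}}$, and lies in $\cD_{(x,y)}$ if $b\in\cD_y$. Moreover, \eqref{eq-mult} gives
\begin{equation}\label{eq-bm}
a\up{x}(bm)=a\up{x}b\up{x}m
\end{equation}
whenever $bm$ is defined.

An \emph{$n$-cochain} assigns to each $(x_1,\dots,x_n)\in G^n$ an invertible multiplier of $\cD_{(x_1,\dots,x_n)}$; a $0$-cochain is an invertible multiplier of $A$. The $n$-cochains form an abelian group $C^n(G,A)$. In degrees $0$, $1$ and $2$ the coboundary maps of \cite[Definition 3.5]{DK3} are
\begin{align*}
(\partial h)_x&={}^xh\,h^{-1}&&\text{on }\cD_x,\\
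(\partial\e)_{x,y}&={}^x\e_y\,\e_{xy}^{-1}\,\e_x&&\text{on }\cD_{(x,y)},\\
(\partial w)_{x,y,z}&={}^xw_{y,z}\,w_{xy,z}^{-1}\,w_{x,yz}\,w_{x,y}^{-1}&&\text{on }\cD_{(x,y,z)}.
\end{align*}
By \eqref{eq-action} they are homomorphisms, and the factors of $\partial\partial h$ and of $\partial\partial\e$ cancel in pairs. This defines cocycles, coboundaries and the groups $H^1(G,A)$ and $H^2(G,A)$.

Call a $2$-cocycle $w$ \emph{normalized} if $w_{1,1}=\id$. The cocycle identity at $(1,1,x)$ and $(x,1,1)$ then gives $w_{1,x}=w_{x,1}=\id$ for all $x$. Since $(\partial\e)_{1,1}=\e_1$, every class in $H^2(G,A)$ contains a normalized cocycle.

\subsection{Extensions}

The following notions come from \cite{DK2,DK3}. An \emph{extension of $A$ by $G$} is an inverse semigroup $U$, containing $A$ as a subsemigroup, with a surjective homomorphism $j:U\to G$ such that $j^{-1}(1)=A$. We write $U_x=j^{-1}(x)$ and note that $E(U)=E$. An \emph{equivalence} of extensions is an isomorphism which fixes $A$ pointwise and commutes with the maps to $G$.

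A \emph{refinement} of $U$ is a factorization of $j$ into surjective homomorphisms $U\overset{\pi}{\to}S\overset{\kappa}{\to}G$, where $S$ is an $E$-unitary inverse semigroup, $\pi$ is injective on $E$ and $\pi^{-1}(E(S))=A$. A \emph{transversal} of $\pi$ is a map $\rho:S\to U$ with $\pi\circ\rho=\id_S$ and $\rho(E(S))\subseteq E$. The extension is \emph{admissible} if it has a refinement with an order-preserving transversal $\rho$. It is an \emph{extension of $(A,\theta)$ by $G$} if, in addition, the partial action induced by $\rho$ is $\theta$ \cite[Definition 4.2]{DK3}. Written out, the last condition is
\begin{equation}\label{eq-induced}
\begin{aligned}
E(\cD_x)&=\{r(\rho(s))\mid\kappa(s)=x\},\\
\theta_x(a)&=\rho(s)a\rho(s)^{-1}\quad\text{whenever }\kappa(s)=x\text{ and }d(\rho(s))=r(a).
\end{aligned}
\end{equation}

\section{Coordinates on an extension}\label{sec-coord}

Let $U$ be an extension of $A$ by $G$. Write $u\sim v$ if $j(u)=j(v)$ and $r(u)=r(v)$.

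\begin{lem}\label{lem-sim}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $u\sim v$, then $d(u)=d(v)$ and $ubu^{-1}=vbv^{-1}$ for all $b\in A$.
\item The relation $\sim$ is a congruence, and $U\to U/{\sim}\to G$ is a refinement.
\item In any refinement, $\pi(u)=\pi(v)$ if and only if $u\sim v$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The element $a=u^{-1}v$ lies in $A$ and satisfies $v=ua$, $r(a)=d(u)$ and $d(a)=d(v)$. As $A$ is commutative, $d(u)=d(v)$ and $vbv^{-1}=u\,r(a)b\,u^{-1}=ubu^{-1}$.

(ii) By (i) and the formula $r(uu')=u\,r(u')u^{-1}$, the relation is a congruence. It clearly separates idempotents. Since $a\sim r(a)$ for $a\in A$, the class of $u$ is idempotent exactly when $j(u)=1$. Comparable classes have the same image in $G$, so the quotient is $E$-unitary.

(iii) If $\pi(u)=\pi(v)$, then $u\sim v$, because $j=\kappa\circ\pi$ and $\pi$ is injective on $E$. If $u\sim v$, take $a$ as in (i). Being idempotent, $\pi(a)$ equals $\pi(r(a))=\pi(d(u))$, whence $\pi(v)=\pi(u)\pi(a)=\pi(u)$.
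\end{proof}

Thus a transversal is a choice of one representative in each $\sim$-class, the class of $e\in E$ being represented by $e$. By (i), condition \eqref{eq-induced} does not depend on this choice, and it reads
\begin{equation}\label{eq-intrinsic}
E(\cD_x)=r(U_x),\qquad \theta_x(a)=uau^{-1}\ \text{ whenever }u\in U_x\text{ and }d(u)=r(a).
\end{equation}

\begin{defn}
\emph{Coordinates} on $U$ are bijections $\cD_x\to U_x$, $a\mapsto[a]_x$, one for each $x\in G$, such that $[a]_1=a$ and
\begin{equation}\label{eq-coord}
b[a]_x=[ba]_x,\qquad [a]_xb=[a\up{x}b]_x\qquad(a\in\cD_x,\ b\in A).
\end{equation}
\end{defn}

For $a\in\cD_x$ put $d_x(a)=\theta_{x^{-1}}(r(a))$. By \eqref{eq-coord}, an idempotent fixes $[a]_x$ on the left exactly when it fixes $a$, and on the right exactly when it fixes $\theta_{x^{-1}}(a)$. Therefore
\begin{equation}\label{eq-rd}
r([a]_x)=r(a),\qquad d([a]_x)=d_x(a).
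\end{equation}

\begin{prop}\label{prop-coord}
An extension $U$ of $A$ by $G$ is an extension of $(A,\theta)$ if and only if it has coordinates.
\end{prop}
\begin{proof}
Suppose that $U$ has coordinates. By \eqref{eq-rd} the elements $[e]_x$, where $x\in G$ and $e\in E(\cD_x)$, represent each $\sim$-class once. They include $E$ and are closed under left multiplication by $E$, so they define an order-preserving transversal. The first part of \eqref{eq-intrinsic} also follows from \eqref{eq-rd}. If $u\in U_x$ and $d(u)=r(a)$, then $a\in\cD_{x^{-1}}$ and $r(u)=r(\theta_x(a))$ by \eqref{eq-rd}, and $ua=\theta_x(a)u$ by \eqref{eq-coord}. Hence $uau^{-1}=\theta_x(a)$.

Conversely, assume \eqref{eq-intrinsic} and let $\rho$ be an order-preserving transversal. For $e\in E(\cD_x)$ let $t_x(e)$ be the representative that it chooses in the class $\{u\in U_x\mid r(u)=e\}$. If $f\in E$, then $t_x(fe)=\rho\pi(f\,t_x(e))\le t_x(e)$, that is, $t_x(fe)=f\,t_x(e)$. So the maps
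\[
[a]_x=a\,t_x(r(a))
\]
satisfy $[a]_1=a$ and $b[a]_x=[ba]_x$.

Fix $e\in E(\cD_x)$ and put $t=t_x(e)$. The map $a\mapsto at$ is a bijection of $A_e$ onto the class of $t$, with inverse $u\mapsto ut^{-1}$, because $d(u)=d(t)$ on this class. These classes partition $U_x$, so $a\mapsto[a]_x$ is a bijection $\cD_x\to U_x$.

Finally, let $b\in A$. Applying \eqref{eq-intrinsic} with $u=t\,r(b)$ and $a=d(t)b$, we get $\theta_x(d(t)b)=tbt^{-1}$. In particular, $\theta_x(d(t))=e$, and hence $tbt^{-1}=e\up{x}b$. Since $b$ commutes with $d(t)$, for $a\in A_e$ we obtain
\[
[a]_xb=atb=a(tbt^{-1})t=(e\up{x}b)[a]_x=[a\up{x}b]_x.\qedhere
\]
\end{proof}

\section{Extensions and \texorpdfstring{$H^2(G,A)$}{H2(G,A)}}\label{sec-H2}

For any $2$-cochain $w$, let $A*_wG$ be the set of symbols $a\delta_x$, with $x\in G$ and $a\in\cD_x$, equipped with the product
\[
a\delta_x\cdot b\delta_y=(a\up{x}b\,w_{x,y})\delta_{xy}.
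\]
For a normalized cocycle this is the crossed product $A*_{(\theta,w)}G$ of \cite{DK3}.

Every $p\in\cD_{(x,y)}$ can be written as $a\up{x}b$ with $a\in\cD_x$ and $b\in\cD_y$: take $a=p$ and $b=d_x(p)$. Taking also $c=d_{xy}(p)$, we can write every $p\in\cD_{(x,y,z)}$ as $a\up{x}b\up{xy}c$ with $c\in\cD_z$.

\begin{lem}\label{lem-comp}
Let $w,w'\in C^2(G,A)$ and $\e\in C^1(G,A)$.
\begin{enumerate}[\rm(i)]
\item The product of $A*_wG$ is associative if and only if $w$ is a cocycle.
\item The bijection $\mu_\e:A*_wG\to A*_{w'}G$, $a\delta_x\mapsto(a\e_x)\delta_x$, preserves products if and only if $w=w'\,\partial\e$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{eq-action}, \eqref{eq-bm} and the commutativity of multipliers. With $p=a\up{x}b\up{xy}c$,
\begin{align*}
(a\delta_x\cdot b\delta_y)\cdot c\delta_z&=(a\up{x}b\,w_{x,y}\up{xy}c\,w_{xy,z})\delta_{xyz}=(p\,w_{x,y}w_{xy,z})\delta_{xyz},\\
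a\delta_x\cdot(b\delta_y\cdot c\delta_z)&=(a\up{x}(b\up{y}c\,w_{y,z})\,w_{x,yz})\delta_{xyz}=(p\up{x}w_{y,z}\,w_{x,yz})\delta_{xyz}.
\end{align*}
As $p$ runs through $\cD_{(x,y,z)}$, this proves (i). With $p=a\up{x}b$,
\begin{align}
\mu_\e(a\delta_x\cdot b\delta_y)&=(p\,w_{x,y}\e_{xy})\delta_{xy},\notag\\
\mu_\e(a\delta_x)\cdot\mu_\e(b\delta_y)&=(p\,\e_x\up{x}\e_y\,w'_{x,y})\delta_{xy}.\label{eq-mumu}
\end{align}
As $p$ runs through $\cD_{(x,y)}$, this proves (ii).
\end{proof}

\begin{lem}\label{lem-cross}
If $w$ is a normalized cocycle, then $A*_wG$ is an extension of $(A,\theta)$ by $G$, where $a\in A$ is identified with $a\delta_1$ and $j(a\delta_x)=x$.
\end{lem}
\begin{proof}
The product is associative by Lemma~\ref{lem-comp}, and normalization shows that $[a]_x=a\delta_x$ satisfies \eqref{eq-coord}. The homomorphism $j$ is onto, since the ideals $\cD_x$ are non-empty. All idempotents lie in $j^{-1}(1)=A$, so they commute. Given $u=a\delta_x$, put $v=\theta_{x^{-1}}(a^{-1}w_{x,x^{-1}}^{-1})\delta_{x^{-1}}$. Then $uv=r(a)\delta_1$, whence $uvu=u$. So $A*_wG$ is inverse, and Proposition~\ref{prop-coord} applies.
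\end{proof}

\begin{lem}\label{lem-onto}
Every extension $U$ of $(A,\theta)$ by $G$ is equivalent to $A*_wG$ for some normalized cocycle $w$.
\end{lem}
\begin{proof}
Choose coordinates on $U$. For $p\in\cD_{(x,y)}$ define $pw_{x,y}\in\cD_{xy}$ by
\[
[p]_x\,[d_x(p)]_y=[pw_{x,y}]_{xy}.
\]
By \eqref{eq-rd} we have $d([p]_x)=r([d_x(p)]_y)$, so $r(pw_{x,y})=r([p]_x)=r(p)$. In particular, $w_{x,y}$ maps $\cD_{(x,y)}$ into itself.

Let $a\in\cD_x$, $b\in\cD_y$ and $p=a\up{x}b$. Then $d([p]_x)=d_x(p)\le r(b)$, and \eqref{eq-coord} yields
\begin{equation}\label{eq-prod}
[a]_x[b]_y=[a]_x\,b\,[r(b)]_y=[p]_x[r(b)]_y=[p]_x[d_x(p)]_y=[pw_{x,y}]_{xy}.
\end{equation}
Multiplication on the left by $c\in A$ replaces $a$ with $ca$ and $p$ with $cp$, so $(cp)w_{x,y}=c(pw_{x,y})$. Thus $w_{x,y}$ is a multiplier, and it is invertible by Lemma~\ref{lem-inv}.

Now \eqref{eq-prod} says that the bijection $A*_wG\to U$, $a\delta_x\mapsto[a]_x$, preserves products. Hence $w$ is a cocycle by Lemma~\ref{lem-comp}. Since $[a]_1=a$, this cocycle is normalized and the bijection is an equivalence.
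\end{proof}

\begin{thrm}\label{thrm-H2}
Let $(A,\theta)$ be a partial $G$-module. Sending the class of a normalized cocycle $w$ to the class of $A*_wG$ defines a bijection from $H^2(G,A)$ onto the set of equivalence classes of extensions of $(A,\theta)$ by $G$.
\end{thrm}
\begin{proof}
In view of Lemmas~\ref{lem-cross} and~\ref{lem-onto}, it remains to show that normalized cocycles $w$ and $w'$ are cohomologous exactly when $A*_wG$ and $A*_{w'}G$ are equivalent.

If $w=w'\,\partial\e$, then $\e_1=(\partial\e)_{1,1}=\id$, and $\mu_\e$ is an equivalence by Lemma~\ref{lem-comp}. Conversely, an equivalence has the form $a\delta_x\mapsto(a\e_x)\delta_x$ for some permutations $\e_x$ of the ideals $\cD_x$. It commutes with left multiplication by $A$, so each $\e_x$ satisfies \eqref{eq-mult}. Thus $\e\in C^1(G,A)$, and $w=w'\,\partial\e$ by Lemma~\ref{lem-comp}.
\end{proof}

\section{Split extensions and \texorpdfstring{$H^1(G,A)$}{H1(G,A)}}\label{sec-H1}

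Let $U$ be an extension of $(A,\theta)$ by $G$. Following \cite[Definitions 5.14 and 5.20]{DK3}, a \emph{splitting} of $U$ is a family of elements $\tau(x,e)\in U_x$, indexed by $x\in G$ and $e\in E(\cD_x)$, such that $r(\tau(x,e))=e$, $\tau(1,e)=e$ and
\begin{equation}\label{eq-split}
\tau(x,e)\tau(y,f)=\tau\bigl(xy,\ \tau(x,e)f\tau(x,e)^{-1}\bigr).
\end{equation}
Splittings $\tau$ and $\tau'$ are \emph{equivalent} if
\begin{equation}\label{eq-equiv}
\tau'(x,e)=\eta(e)\,\tau(x,e)\,\eta\bigl(d(\tau(x,e))\bigr)^{-1}
\end{equation}
for some order-preserving $\eta:E\to A$ with $\eta(e)\in A_e$ for all $e$.

\begin{lem}\label{lem-eta}
Restriction to $E(\cD)$ identifies the invertible multipliers of an ideal $\cD$ with the order-preserving maps $\eta:E(\cD)\to A$ such that $\eta(e)\in A_e$.
\end{lem}
\begin{proof}
A map with $\eta(e)\in A_e$ preserves the order exactly when $\eta(fe)=f\eta(e)$ for all $e\in E(\cD)$ and $f\in E$. The restriction of an invertible multiplier has these properties by \eqref{eq-mult} and Lemma~\ref{lem-inv}. Conversely, they make $a\mapsto a\eta(r(a))$ a multiplier which preserves $r$, and it is the only multiplier extending $\eta$.
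\end{proof}

\begin{thrm}\label{thrm-H1}
An extension of $(A,\theta)$ by $G$ has a splitting if and only if it is equivalent to $A*_1G$, where $1$ is the trivial cocycle. In this case the equivalence classes of its splittings correspond bijectively to the elements of $H^1(G,A)$.
\end{thrm}
\begin{proof}
By Lemma~\ref{lem-onto} we may take the extension to be $A*_wG$ with $w$ a normalized cocycle. For $x=1$, identity \eqref{eq-split} says that $e\,\tau(y,f)=\tau(y,ef)$. So by Lemma~\ref{lem-eta} every splitting has the form
\[
\tau_\e(x,e)=(e\e_x)\delta_x
\]
for a unique $\e\in C^1(G,A)$.

Let $\e$ be any $1$-cochain and put $p=e\up{x}f$, an idempotent which runs through $E(\cD_{(x,y)})$. As in \eqref{eq-mumu}, the left-hand side of \eqref{eq-split} for $\tau_\e$ is $(p\,\e_x\up{x}\e_y\,w_{x,y})\delta_{xy}$. Applying $r$, we get $\tau_\e(x,e)f\tau_\e(x,e)^{-1}=p$, so the right-hand side is $(p\e_{xy})\delta_{xy}$. Thus \eqref{eq-split} holds if and only if $w\,\partial\e=1$, and this equality also forces $\e_1=\id$, that is, $\tau_\e(1,e)=e$. The first assertion now follows from Theorem~\ref{thrm-H2}.

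For $w=1$ the splittings are therefore the $\tau_\e$ with $\e$ a $1$-cocycle. By Lemma~\ref{lem-eta}, the maps $\eta$ in \eqref{eq-equiv} are the maps $e\mapsto eh$ with $h\in C^0(G,A)$, and $(eh)^{-1}=eh^{-1}$. For $\tau=\tau_\e$ the right-hand side of \eqref{eq-equiv} is
\[
(eh)\delta_1\cdot(e\e_x)\delta_x\cdot(d_x(e)h^{-1})\delta_1=\bigl(e\,h\,\e_x\up{x}(h^{-1})\bigr)\delta_x=\tau_{\e(\partial h)^{-1}}(x,e).
\]
Hence two splittings are equivalent exactly when their cocycles are cohomologous.
\end{proof}

\end{document}
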